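\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools,tikz-cd,hyperref}
\usepackage[utf8]{inputenc}

\title[A short proof of the converse ghost lemma]{A short proof of the converse ghost lemma for commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\shift}{{\mathsf{\Sigma}}}
\newcommand{\gin}{{\mathsf{gin}}}
\newcommand{\level}{{\mathsf{level}}}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
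\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}

\begin{document}

\begin{abstract}
Let $M$ and $N$ be complexes with finitely generated homology over a commutative noetherian ring. Liu and Pollitz proved that $N$ lies in the thick subcategory generated by $M$ exactly when the ghost index of $N_\p$ with respect to $M_\p$ is finite for every prime $\p$. We give a short, self-contained proof that uses no DG algebras, dualizing complexes or coghost maps. The same argument shows that ghost index equals level in the bounded derived category of every commutative noetherian ring, which settles a question they left open.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the use of ghost maps to decide whether one complex can be built from another. Throughout, $R$ is a commutative noetherian ring with derived category $\D(R)$, and $\D^f_b(R)$ is the full subcategory of complexes whose total homology is finitely generated.

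Fix $M$ and $N$ in $\D^f_b(R)$. The level of $N$ with respect to $M$, written $\level^M_{\D(R)}(N)$, measures how many steps it takes to build $N$ from $M$; it is finite precisely when $N$ lies in the thick subcategory generated by $M$. A morphism is $M$-ghost if it kills every morphism from a suspension of $M$. The ghost index $\gin^M_{\D^f_b(R)}(N)$ is the least $n$ for which all composites of $n$ such morphisms in $\D^f_b(R)$ starting at $N$ vanish. See \ref{level} and \ref{ghost} for the details. The \emph{ghost lemma}, which goes back to Kelly \cite{Kelly}, is the inequality
\[
\gin^M_{\D^f_b(R)}(N)\leq \level^M_{\D(R)}(N).
\]

Oppermann and \v{S}\v{t}ov\'{i}\v{c}ek showed that the dual invariant, the coghost index, is always equal to level \cite[Theorem 24]{OS}. Letz deduced that ghost index equals level when $R$ has a dualizing complex \cite[Section 2]{Letz}. For arbitrary $R$, Liu and Pollitz recorded the equality as an open problem, and proved the equivalence of (1) and (2) in the theorem below \cite[Theorems 1 and 3.1]{LP}. Their proof extends the theorem of Oppermann and \v{S}\v{t}ov\'{i}\v{c}ek to DG algebras, applies it to Koszul complexes, passes from coghosts to ghosts by completing and using a dualizing DG module, and ends with the local-to-global principle of Benson, Iyengar and Krause \cite{BIK}.

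We give a direct proof that needs none of these results and yields the equality too.

\begin{introthm}\label{thmintro}
Let $R$ be a commutative noetherian ring and let $M,N$ be objects of $\D^f_b(R)$. The following conditions are equivalent:
\begin{enumerate}
\item $\level^M_{\D(R)}(N)<\infty$;
\item $\gin^{M_\p}_{\D^f_b(R_\p)}(N_\p)<\infty$ for every prime ideal $\p$ of $R$;
\item $\gin^{M_\m}_{\D^f_b(R_\m)}(N_\m)<\infty$ for every maximal ideal $\m$ of $R$.
\end{enumerate}
Moreover, one always has $\gin^M_{\D^f_b(R)}(N)=\level^M_{\D(R)}(N)$.
\end{introthm}

The outline is dual to that of \cite{OS}: a standard tower of ghost maps computes the level, but its terms are unbounded and have to be replaced by bounded ones. Letz \cite[Section 2]{Letz} observed that only this replacement resists dualization, because a truncated injective resolution need not have finitely generated homology. The new point is to do without truncating the tower. We map its terms to complexes $J$ such that the morphisms from all suspensions of $M$ to $J$ form a module of \emph{finite length}. There are enough such $J$ to detect nonzero morphisms (Proposition \ref{detect}), and a minimal length argument does the rest (Lemma \ref{factor}).

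\section{Derived Category of a Noetherian Ring and Finite Length}

This section fixes notation and recalls two standard computations of morphisms in $\D(R)$. Its one result is Proposition \ref{detect}.

\begin{chunk}
Complexes are graded homologically and $\shift$ is the suspension. We write $\inf X$ and $\sup X$ for the infimum and supremum of $\{i\mid \h_i(X)\neq 0\}$. Recall that $\Hom_{\D(R)}(Y,X)=0$ when $\inf Y>\sup X$. The triangulated subcategory $\D^f_-(R)$ of $\D(R)$ consists of those $X$ with $\sup X<\infty$ and each $\h_i(X)$ finitely generated. A \emph{finite free complex} is a bounded complex of finitely generated free modules. Set
\[
\Hom^*(Y,X)\coloneqq\bigoplus_{i\in\Z}\Hom_{\D(R)}(\shift^iY,X).
\]
\end{chunk}

\begin{chunk}\label{finite}
Let $L$ be in $\D^f_b(R)$ and $X$ in $\D^f_-(R)$. Resolve $L$ by a bounded below complex $F$ of finitely generated free modules, and let $P=F_{\leq s}$ for some $s>\sup X$. Since $\inf(F/P)>s$, the natural morphism $P\to L$ induces an isomorphism
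\[
\Hom_{\D(R)}(L,X)\xra{\cong}\Hom_{\D(R)}(P,X),
\]
and it does so after localization as well. As $P$ is a finite free complex, it follows that $\Hom_{\D(R)}(L,X)$ is a finitely generated $R$-module and that, for each prime $\p$,
\[
\Hom_{\D(R)}(L,X)_\p\cong\Hom_{\D(R_\p)}(L_\p,X_\p).
\]
\end{chunk}

\begin{chunk}\label{duality}
Let $\m$ be a maximal ideal and $E$ the injective hull of $R/\m$. Each element of $E$ is killed by a power of $\m$, and the exact functor $\Hom_R(-,E)$ takes modules of finite length to modules of finite length; see \cite[Section 18]{Mat}. If $P$ is a finite free complex, then $P\otimes_RE$ is a bounded complex of injectives, and for any complex $Y$ one has $\Hom_R(Y,P\otimes_RE)\cong\Hom_R(\Hom_R(P,Y),E)$. Taking homology gives an $R$-linear isomorphism, natural in $Y$,
\begin{equation}\label{AR}
\Hom_{\D(R)}(Y,P\otimes_RE)\cong\Hom_R(\Hom_{\D(R)}(P,Y),E).
\end{equation}
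This is a well-known form of the Auslander--Reiten formula; compare \cite{KL}. Objects of this kind also serve as dual counterparts of perfect complexes in \cite{CSZ}.
\end{chunk}

\begin{chunk}\label{J}
Let $\J$ be the full subcategory of $\D(R)$ consisting of those $J$ for which $\Hom^*(Y,J)$ has finite length for every $Y$ in $\D^f_b(R)$. It is a triangulated subcategory, and taking $Y=R$ shows that it is contained in $\D^f_b(R)$.
\end{chunk}

As in \cite{LP}, finite length will come from a Koszul construction.

\begin{proposition}\label{detect}
Let $u\colon L\to X$ be a nonzero morphism with $L$ in $\D^f_b(R)$ and $X$ in $\D^f_-(R)$. There is a morphism $g\colon X\to J$ with $J$ in $\J$ and $gu\neq0$.
\end{proposition}

\begin{proof}
By \ref{finite} there is a finite free complex $P$ and a morphism $p\colon P\to L$ with $up\neq0$. Choose a maximal ideal $\m$ containing the annihilator of $up$, and let $E$ be the injective hull of $R/\m$. The map $R\cdot up\twoheadrightarrow R/\m\subseteq E$ extends to a map $\Hom_{\D(R)}(P,X)\to E$ that is nonzero on $up$. By \eqref{AR} and its naturality, this corresponds to a morphism $g\colon X\to P\otimes_RE$ with $gu\neq0$.

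Now take any such pair $(P,g)$ and any $x\in\m$. Since $\Hom_{\D(R)}(P,X)$ is finitely generated, \eqref{AR} shows that $x^tg=0$ for some $t\geq1$. Let $P'$ be the finite free complex $\shift^{-1}\cone(x^t\colon P\to P)$. The exact triangle
\[
P'\otimes_RE\to P\otimes_RE\xra{x^t}P\otimes_RE\to
\]
shows that $g$ factors through some $g'\colon X\to P'\otimes_RE$, and necessarily $g'u\neq0$. Note that $P'_\p$ is acyclic whenever $P_\p$ is acyclic or $x\notin\p$. Replacing $(P,g)$ by $(P',g')$ once for each member of a finite generating set of $\m$, we may thus assume that $P_\p$ is acyclic for all primes $\p\neq\m$.

For $Y$ in $\D^f_b(R)$, the module $\Hom^*(P,Y)$ is then finitely generated and supported in $\{\m\}$, so it has finite length. By \eqref{AR}, so does $\Hom^*(Y,P\otimes_RE)$. Hence $J=P\otimes_RE$ is in $\J$.
\end{proof}

\section{Levels and Towers of Ghost Maps in $\D(R)$}

Everything in this section is standard. General references are \cite{ABIM,BonBer,Rouq}.

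\begin{chunk}\label{level}
Let $M$ be an object of a triangulated category $\T$. Only zero objects have level $0$ with respect to $M$. An object has level at most $1$ if it is a retract of a finite direct sum of suspensions of $M$. For $n\geq2$, it has level at most $n$ if it is a retract of an object $Y$ in an exact triangle $B\to Y\to Z\to$ with $B$ of level at most $1$ and $Z$ of level at most $n-1$. This defines $\level^M_\T(N)$, which is finite if and only if $N$ is in $\thick_\T(M)$, the smallest thick subcategory containing $M$. Exact functors do not increase level, and for $M,N$ in $\D^f_b(R)$ it is the same in $\D^f_b(R)$ as in $\D(R)$.
\end{chunk}

\begin{chunk}\label{ghost}
A morphism $f$ in $\T$ is \emph{$M$-ghost} if $\Hom_\T(\shift^iM,f)=0$ for all $i\in\Z$. Composing an $M$-ghost map with any morphism, on either side, gives an $M$-ghost map. The \emph{ghost index} $\gin^M_\T(N)$ is the infimum of the integers $n\geq0$ such that every composite
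\[
N=X^0\to X^1\to\cdots\to X^n
\]
of $n$ $M$-ghost maps in $\T$ is zero; the empty composite is the identity of $N$. The ghost lemma states that $\gin^M_\T(N)\leq\level^M_\T(N)$; see \cite[Lemma 4.11]{Rouq}.
\end{chunk}

\begin{chunk}\label{tower}
Fix $M$ in $\D^f_b(R)$ and let $X$ be in $\D^f_-(R)$. Each $\Hom_{\D(R)}(\shift^iM,X)$ is finitely generated by \ref{finite}, and is zero for $i\gg0$. Choosing finitely many generators for each of these modules gives a morphism
\[
A=\bigoplus_{i\leq c}\shift^iM^{b_i}\longrightarrow X
\]
through which every morphism $\shift^iM\to X$ factors. The complex $A$ is in $\D^f_-(R)$. So in the exact triangle $A\to X\xra{f}X'\to$ the morphism $f$ is an $M$-ghost map in $\D^f_-(R)$. It has the following property.
\begin{itemize}
\item[$(*)$] If $L$ is in $\D^f_b(R)$ and $v\colon L\to X$ satisfies $fv=0$, then $v$ factors through a finite direct sum of suspensions of $M$.
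\end{itemize}
Indeed, $v$ factors through $A$, and $A=B\oplus A'$ with $B$ a finite subsum and $\sup A'<\inf L$, so that $\Hom_{\D(R)}(L,A')=0$.

Iterating this construction from an object $N$ of $\D^f_b(R)$ yields a \emph{ghost tower}
\[
N=X^0\xra{f^1}X^1\xra{f^2}X^2\to\cdots
\]
of $M$-ghost maps in $\D^f_-(R)$, each satisfying $(*)$. Put $h^n\coloneqq f^n\cdots f^1$ and $h^0\coloneqq\mathrm{id}_N$.
\end{chunk}

Such towers are studied in \cite{Beli,Christensen}. The next lemma is a case of the compactness argument of Bondal and Van den Bergh \cite[Proposition 2.2.4]{BonBer}; we include its proof.

\begin{lemma}\label{build}
In the notation of \ref{tower}, if $h^n=0$, then $\level^M_{\D(R)}(N)\leq n$.
\end{lemma}

\begin{proof}
For $j=n,\ldots,0$ we construct a morphism $w^j\colon L^j\to N$ in $\D^f_b(R)$ such that $h^jw^j=0$ and $\cone(w^j)$ has level at most $n-j$. Start with $w^n=\mathrm{id}_N$.

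Given $w^j$ with $j\geq1$, property $(*)$ shows that $h^{j-1}w^j$ factors through a morphism $L^j\to B$, where $B$ is a finite direct sum of suspensions of $M$. Complete this to an exact triangle $L^{j-1}\xra{a}L^j\to B\to$ and set $w^{j-1}=w^ja$. Then $h^{j-1}w^{j-1}=0$, and the octahedral axiom gives an exact triangle
\[
B\to\cone(w^{j-1})\to\cone(w^j)\to,
\]
which provides the bound on level. At the end $w^0=h^0w^0=0$, so $N$ is a retract of $\cone(w^0)$.
\end{proof}

\section{A Converse Ghost Lemma}

Fix $M$ and $N$ in $\D^f_b(R)$. For each prime $\p$, the ghost lemma and the exactness of localization give
\[
\gin^{M_\p}_{\D^f_b(R_\p)}(N_\p)\leq\level^{M_\p}_{\D(R_\p)}(N_\p)\leq\level^M_{\D(R)}(N).
\]
Thus (1)$\Rightarrow$(2)$\Rightarrow$(3) in Theorem \ref{thmintro}, and what remains is the following.

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian ring and let $M,N$ be in $\D^f_b(R)$.
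\begin{enumerate}
\item[(a)] One has $\gin^M_{\D^f_b(R)}(N)=\level^M_{\D(R)}(N)$.
\item[(b)] If $\gin^{M_\m}_{\D^f_b(R_\m)}(N_\m)<\infty$ for every maximal ideal $\m$, then $N$ is in $\thick_{\D(R)}(M)$.
\end{enumerate}
\end{theorem}

By Lemma \ref{build}, the task is to make some $h^n$ vanish. We first move a single ghost map into $\J$, and then a chain of them. The proof of the theorem closes the section.

\begin{lemma}\label{factor}
Let $f\colon X\to J$ be an $M$-ghost map with $X$ in $\D^f_-(R)$ and $J$ in $\J$. Then $f$ factors as $X\to J'\xra{e}J$, where $J'$ is in $\J$ and $e$ is $M$-ghost.
\end{lemma}

\begin{proof}
Consider the morphisms $v\colon J\to V$ with $V$ in $\J$ and $vf=0$; the zero morphism is one. As $\Hom^*(M,J)$ has finite length, we can choose $v$ so that the kernel of $\Hom^*(M,v)$ has the least possible length. We claim that this kernel is zero.

If not, there is a nonzero $a\colon\shift^iM\to J$ with $va=0$. Form an exact triangle $X\xra{f}J\xra{c}C\to$ in $\D^f_-(R)$. Since $f$ is $M$-ghost, $a$ does not factor through $f$, and so $ca\neq0$. Proposition \ref{detect} gives $g\colon C\to W$ with $W$ in $\J$ and $gca\neq0$. The morphism $(v,gc)\colon J\to V\oplus W$ kills $f$, and its kernel on $\Hom^*(M,J)$ is strictly smaller than that of $v$. This contradiction proves the claim.

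Now take an exact triangle $J'\xra{e}J\xra{v}V\to$ in $\J$. The morphism $e$ is $M$-ghost because $\Hom^*(M,v)$ is injective, and $f$ factors through $e$ because $vf=0$.
\end{proof}

\begin{proposition}\label{bounded}
If $\gin^M_{\D^f_b(R)}(N)=n<\infty$, then every composite
\[
h\colon N=X^0\xra{f^1}X^1\to\cdots\xra{f^n}X^n
\]
of $M$-ghost maps in $\D^f_-(R)$ is zero.
\end{proposition}

\begin{proof}
If $n=0$ then $N=0$, so let $n\geq1$ and suppose that $h\neq0$. Proposition \ref{detect} gives $g^n\colon X^n\to J^n$ with $J^n$ in $\J$ and $g^nh\neq0$. For $i=n,\ldots,1$ in turn, apply Lemma \ref{factor} to the $M$-ghost map $g^if^i$. This produces a commutative diagram
\[
\begin{tikzcd}
N\arrow[r,"f^1"]\arrow[d,"g^0"] & X^1\arrow[r,"f^2"]\arrow[d,"g^1"] & \cdots\arrow[r,"f^n"] & X^n\arrow[d,"g^n"]\\
J^0\arrow[r,"e^1"] & J^1\arrow[r,"e^2"] & \cdots\arrow[r,"e^n"] & J^n
\end{tikzcd}
\]
with each $J^i$ in $\J$ and each $e^i$ an $M$-ghost map. Since $\J\subseteq\D^f_b(R)$, the nonzero morphism $g^nh=e^n\cdots e^2(e^1g^0)$ is a composite of $n$ $M$-ghost maps in $\D^f_b(R)$ starting at $N$. This contradicts the hypothesis.
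\end{proof}

The passage from local to global in part (b) below is a version of Letz's argument for \cite[Theorem 3.6]{Letz}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a ghost tower for $N$ as in \ref{tower}.

(a) If $\gin^M_{\D^f_b(R)}(N)=n<\infty$, then $h^n=0$ by Proposition \ref{bounded}, and so $\level^M_{\D(R)}(N)\leq n$ by Lemma \ref{build}. The opposite inequality is the ghost lemma.

(b) Let $I_n$ be the annihilator of $h^n$ in the $R$-module $\Hom_{\D(R)}(N,X^n)$; these ideals form an ascending chain. Let $\m$ be a maximal ideal. By \ref{finite}, each $f^i_\m$ is an $M_\m$-ghost map in $\D^f_-(R_\m)$. Proposition \ref{bounded}, applied over $R_\m$, gives $h^n_\m=0$ for some $n$, and by \ref{finite} again this means $I_n\not\subseteq\m$. Thus the ideal $\bigcup_nI_n$ lies in no maximal ideal, and so it contains $1$. Hence $h^n=0$ for some $n$, and $N$ is in $\thick_{\D(R)}(M)$ by Lemma \ref{build}.
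\end{proof}

\end{document}
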